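# The Gorenstein and factorial loci of simply laced Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-Gorenstein locus and the non-factorial locus of every Schubert variety of type A, D or E, and more generally the non-Cartier locus of every Weil divisor. All of them are governed by one root-system pattern, which we call a Segre array. In types A and D we describe the corresponding singularities and reduce the Gorenstein condition to one linear equation in the size of the array. In type A this gives a new proof of the Woo–Yong conjecture. In types D and E, where the analogue of that conjecture fails in general, it gives the correct replacement.

## 1. Introduction

Let $G$ be a complex semisimple adjoint group, with opposite Borel subgroups $B,B^-$, maximal torus $T$, Weyl group $W$ and root system $\Phi$. Put $X_w=\overline{BwB/B}$, and write $v$ also for the point $vB/B$. Every point of $X_w$ is a $B$-translate of some $v\le w$. Local questions in $G/P$ reduce to $G/B$ by the smooth projection.

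### Previous results

In type A, Woo and Yong [WY1] characterized the Gorenstein Schubert varieties, and Bousquet-Mélou and Butler [BB] the factorial ones. Úlfarsson [U] expressed the Gorenstein criterion by bivincular and marked mesh patterns. Woo and Yong asked for the extension to other Lie types and for the non-Gorenstein locus [WY1, Problems 1 and 2]. They conjectured that this locus is a union of irreducible components of the singular locus. The best results so far are the following.

- Perrin [P] proved the conjecture for minuscule Schubert varieties. Da Silva [DS] approached the problem through boundary blow-ups and subwords.
- Li, Rietsch and Yang [LRY] gave linear-algebraic criteria, beyond type A, for a whole Schubert variety to be Gorenstein or factorial. These do not locate the bad points.
- Dou [D] proved the conjecture in type A, and its analogue there for every Weil divisor. He proved a version for torsion divisor classes in all types. He also showed that the conjecture fails in type $D_n$ for $n\ge5$, because of a canonical class of infinite order. These theorems leave the loci in types D and E undetermined.

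### New results

From now on $\Phi$ is simply laced, with $(\alpha,\alpha)=2$ for all roots. Put $\Lambda=\mathbb Z\Phi$ and $V=\Lambda\otimes\mathbb R$, and let $\rho$ be the half-sum of the positive roots. For $x\le w$ put
$$E(x,w)=\{\alpha\in\Phi^+ : x<s_\alpha x\le w\}.$$

**Definition.** A *Segre array* of size $p\times q$ on $[x,w]$, where $p,q\ge2$, is an arrangement of all of $E(x,w)$, without repetition, as a matrix $(\alpha_{ij})$ such that:

- **(S1)** for $i\ne k$, the difference $\alpha_{ij}-\alpha_{kj}$ is a root and does not depend on $j$;
- **(S2)** $s_{\alpha_{ij}}s_{\alpha_{kl}}x\not\le w$ whenever $i\ne k$ and $j\ne l$.

An interval that has a Segre array is a *Segre interval*. The smallest examples are $[2143,4231]$ and $[1324,3412]$.

Define $\mathbf e_{x,y}\in\operatorname{Frac}(\operatorname{Sym}V)$ for $x\le y$ by $\mathbf e_{x,x}=1$ and
$$(x\rho-y\rho)\,\mathbf e_{x,y}=\sum_{x\le c\lessdot y}(c\rho,\beta_c)\,\mathbf e_{x,c},\qquad\text{where } y=s_{\beta_c}c,\ \beta_c\in\Phi^+. \tag{1}$$
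Since the open cell is an affine space, every Weil divisor on $X_w$ is linearly equivalent to some $D=\sum_{c\lessdot w}d_cX_c$. For such $D$ put
$$\kappa_{x,w}(D)=\frac1{\mathbf e_{x,w}}\sum_{x\le c\lessdot w}d_c\,\mathbf e_{x,c}.$$
Let $\partial X_w=\sum_{c\lessdot w}X_c$. Call $[x,w]$ *balanced* if the rational function $\kappa_{x,w}(\partial X_w)$ is linear, that is, lies in $V$.

**Theorem 1.** *Let $\Phi$ be simply laced and let $v\le w$.*

1. *$X_w$ is factorial at $v$ if and only if there is no Segre interval $[x,w]$ with $x\ge v$.*
2. *$D$ is Cartier at $v$ if and only if $\kappa_{x,w}(D)\in V$ for every Segre interval $[x,w]$ with $x\ge v$.*
3. *$X_w$ is Gorenstein at $v$ if and only if every Segre interval $[x,w]$ with $x\ge v$ is balanced.*

Taking $v$ to be the identity gives global criteria. The main step concerns the transversal slice $N_{x,w}=X_w\cap B^-xB/B$.

**Theorem 2.** *$\operatorname{Pic}(N_{x,w}\setminus\{x\})\ne0$ if and only if $[x,w]$ is a Segre interval.*

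In types A and D the answer is more explicit. Let $\Sigma_{a,b}$ be the variety of $a\times b$ matrices of rank at most one. A complete intersection of quadrics is allowed to have no equations.

**Theorem 3.** *Let $\Phi$ have type A or D.*

1. *If $[x,w]$ has a $p\times q$ Segre array, then $N_{x,w}$ is the affine cone over the Segre embedding of $\mathbb P^{p-1}\times Y$ for some $Y\subseteq\mathbb P^{q-1}$. Either $Y$ is a complete intersection of quadrics, or $p=2$ and the cone over $Y$ is $\mathbb A^s\times\Sigma_{2,n_1}\times\dots\times\Sigma_{2,n_r}$ with some $n_i\ge3$.*
2. *$X_w$ is Gorenstein at $v$ if and only if every $p\times q$ Segre array on an interval $[x,w]$ with $x\ge v$ satisfies*
$$3p+q=2\bigl(\ell(w)-\ell(x)\bigr)+2. \tag{2}$$
3. *If $X_x$ is a component of the non-Gorenstein locus of $X_w$, then $N_{x,w}$ is the cone over the product of a projective space and a complete intersection of quadrics.*

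**Corollary 4.** *In types $A_n$ and $D_4$, the non-Cartier locus of every Weil divisor on $X_w$ is a union of components of the singular locus.*

The type A case is Dou's theorem, which we do not use. Together with his counterexample in $D_5$, the corollary shows that, among irreducible simply laced types, the Woo–Yong statement holds exactly for $A_n$ and $D_4$.

In type A the slice of a Segre interval is $\Sigma_{p,q}$, and (2) reads $p=q$. By the known classification of generic singularities (see [WY2, §6]), the arrays with $p\ne q$ correspond to the patterns $g_{a,b}$ and $h_{a,b}$ in [U], whose indexing is the reverse of ours.

For an example in type $D_5$, let $F_\bullet$ be the standard isotropic flag in $\mathbb C^{10}$. Consider the Schubert variety of isotropic planes in $F_3^\perp$ that meet $F_2$ nontrivially. Near $F_2$ it is the cone over $\mathbb P^1\times Y$, where $Y\subset\mathbb P^4$ is a quadric of rank four. Here $p=2$, $q=5$ and the dimension is $5$, so (2) fails. The vertex is the only non-Gorenstein point, although the singular locus is a surface.

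We do not treat non-simply laced types. In type E, balance is tested by the recursion (1), and we claim no analogue of Theorem 3.

## 2. Slices

Schubert varieties are normal and Cohen–Macaulay, and $K_{X_w}+\partial X_w$ is Cartier [R1, R2]. So $X_w$ is Gorenstein exactly where $\partial X_w$ is Cartier.

Fix $x\le w$ and write
$$N=N_{x,w},\qquad N^*=N\setminus\{x\},\qquad R=\mathbb C[N],\qquad E=E(x,w).$$
A neighbourhood of $x$ in $X_w$ is isomorphic to $\mathbb A^{\ell(x)}\times N$, compatibly with Schubert subvarieties [KL, Lemma A.4]. Thus $N$ is irreducible, normal, Cohen–Macaulay and unirational, of dimension $\ell(w)-\ell(x)$. The set $N^*$ meets exactly the cells indexed by $x<y\le w$.

**Coordinates.** Put $\Psi=\Phi^+\cap x\Phi^+$. The cell $B^-xB/B$ is an affine space $\mathbb A^\Psi$, with coordinates $f_\alpha$ of weight $\alpha$. So $R$ is graded by $\Lambda$, and positively graded by height. The $\alpha$-axis $C_\alpha$ lies in $N$ exactly when $\alpha\in E$.

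Distinct positive roots are not proportional, so these axes are the only irreducible $T$-stable curves in $N$. By Borel's fixed point theorem on $\operatorname{Proj}R$, every closed $T$-stable subset of positive dimension contains one of them. Hence the $f_\alpha$ with $\alpha\in E$ vanish simultaneously only at $x$, and
$$R\text{ is finite over }\mathbb C[f_\alpha:\alpha\in E]. \tag{3}$$
As $R$ is a domain, all its weights lie in the pointed cone $\Gamma$ generated by $E$. Let $A\subseteq E$ be the set of roots that span extremal rays of $\Gamma$.

**Fixed loci.** Let $U\subseteq V$ be spanned by roots. Let $T_U$ be the subtorus on which $\Lambda\cap U$ is trivial, and let $G_U$ be its centralizer. Put
$$N_U=N^{T_U}=N\cap\mathbb A^{\Psi\cap U}.$$
The orbit $G_Ux$ is the flag variety of $G_U$, and $\mathbb A^{\Psi\cap U}$ is its opposite cell through $x$. The intersection $X_w\cap G_Ux$ is stable under $B\cap G_U$, so it is a union of Schubert varieties of $G_U$.

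If $U$ is the span of a face $F$ of $\Gamma$, then
$$N_U=\operatorname{Spec}R_F,\qquad R_F=\bigoplus_{\mu\in F}R_\mu\subseteq R.$$
In this case $N_U$ is irreducible.

The first part of the next lemma is related to decomposability results in [GK, LRY].

**Lemma 5.**

1. *Suppose $\theta\in E$ is a nonnegative combination of roots in $\Psi\setminus\{\theta\}$. Then $\theta=\alpha+\beta$ with $\alpha,\beta\in E$, and $N_U=\mathbb A^3$ for $U=\langle\alpha,\beta\rangle$.*
2. *Let $\alpha,\beta\in E$ with $(\alpha,\beta)\le0$, and let $U=\langle\alpha,\beta\rangle$. If $s_\alpha s_\beta x\le w$ or $s_\beta s_\alpha x\le w$, then an irreducible surface in $N_U$ contains $C_\alpha$ and $C_\beta$. Otherwise $N_U=C_\alpha\cup C_\beta$.*

*Proof.* If $\alpha,\beta\in\Psi$ and $(\alpha,\beta)\le0$, they are the simple roots of $\Phi\cap U$, which has type $A_1\times A_1$ or $A_2$. All its positive roots lie in $\Psi$. Hence $x$ is the $(B\cap G_U)$-fixed point of $G_Ux$, and $\mathbb A^{\Psi\cap U}$ is open in $G_Ux$. Part 2 follows by listing the Schubert varieties in rank two.

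For part 1, write $\theta=\sum c_\gamma\gamma$ and put
$$\xi_1=\frac{(\rho,\cdot)}{(\rho,\theta)},\qquad \xi_2=\frac{(x\rho,\cdot)}{(x\rho,\theta)}.$$
The set $\Psi$ consists of the roots on which both forms are positive. Pairing the expression for $\theta$ with $\theta$, and applying $\xi_1+\xi_2$ to it, gives
$$\sum_{(\gamma,\theta)=1}c_\gamma\ge2,\qquad \sum_\gamma c_\gamma(\xi_1+\xi_2)(\gamma)=2.$$
So some $\alpha\in\Psi$ has $(\alpha,\theta)=1$ and $\xi_1(\alpha)+\xi_2(\alpha)\le1$. Then $\beta=\theta-\alpha$ lies in $\Psi$. The point $s_\theta x\in X_w$ lies in the open Schubert cell of $G_Ux$. Therefore $G_Ux\subseteq X_w$, which proves part 1. ∎

In particular, each root of $A$ is also extremal in the cone generated by $\Psi$.

## 3. Line bundles and affine lines

Assume $\dim N\ge2$. By (3), $|E|\ge2$, and so $|A|\ge2$.

Every root is primitive in $\Lambda$. Any two independent roots form a basis of the intersection of $\Lambda$ with their span. To see this, conjugate the span to that of two simple roots and inspect $A_1\times A_1$ and $A_2$.

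Let $\mathcal L$ be a line bundle on $N^*$. Since $N^*$ is normal, we may choose a $T$-linearization. For $\alpha\in E$, the group $\ker\alpha$ acts on the fibres over $C_\alpha\setminus\{x\}$ through a character $\lambda\in\Lambda$, unique modulo $\mathbb Z\alpha$. Define the affine line
$$L_\alpha=\lambda+\mathbb R\alpha\subset V.$$
We record two properties.

**(L1)** *Let $Z\subseteq N$ be closed, $T$-stable, irreducible and normal, of dimension at least two. If $\mathcal L$ is trivial on $Z\setminus\{x\}$, then the lines $L_\alpha$ with $C_\alpha\subseteq Z$ have a common point.*

Indeed, the units on $Z\setminus\{x\}$ are constant. So a trivializing section is a $T$-eigenvector, and its weight is a common point.

**(L2)** *If an irreducible subvariety of $N_U$, where $U=\langle\alpha,\beta\rangle$, contains $C_\alpha$ and $C_\beta$, then $L_\alpha$ meets $L_\beta$.*

Indeed, that subvariety remains connected when $x$ is removed. So $T_U$ acts on all fibres over it by the same character.

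**Proposition 6.** *$\mathcal L$ is trivial if and only if the lines $L_\alpha$, $\alpha\in A$, have a common point.*

*Proof.* Necessity is (L1). Conversely, let $\lambda$ be a common point. It lies in $\Lambda$, by the remark above on pairs of roots.

We show by induction on height that $\lambda\in L_\theta$ for all $\theta\in E$. If $\theta\notin A$, write $\theta=\alpha+\beta$ as in Lemma 5(1). Since $\operatorname{Pic}(\mathbb A^3\setminus0)=0$, the lines $L_\alpha,L_\beta,L_\theta$ have a common point by (L1). That point must be $\lambda$.

Twist the linearization so that $\lambda=0$. Then $\ker\theta$ acts trivially on the fibres over $C_\theta\setminus\{x\}$ for every $\theta\in E$. The stabilizer in $T$ of any $z\in N^*$ fixes the connected set $\overline{Tz}\setminus\{x\}$ pointwise, and this set contains some $C_\theta\setminus\{x\}$. So the stabilizer acts trivially on $\mathcal L_z$.

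By Kempf's descent lemma [DN, Théorème 2.3], $\mathcal L$ therefore descends to a $T$-linearized line bundle $\mathcal M$ on $P=\operatorname{Proj}R=N^*/\mathbb G_m$. The $T$-fixed points of $P$ are the images of the $C_\theta$. Since $T=\mathbb G_m\cdot\ker\theta$, the torus acts trivially on the fibres of $\mathcal M$ at these points.

It follows that $\mathcal M$ has degree zero on every $T$-stable curve in $P$. Such curves generate the Chow group of 1-cycles [H]. So $\mathcal M$ is numerically trivial.

A smooth projective resolution $\widetilde P$ of $P$ is unirational, hence simply connected [S]. Thus $H^1(\widetilde P,\mathcal O)=0$ and $H^2(\widetilde P,\mathbb Z)$ is torsion-free. The pullback of $\mathcal M$ is therefore trivial. Since $P$ is normal, $\mathcal M$ is trivial, and so is $\mathcal L$. ∎

Buch [Bu] uses degrees on $T$-stable curves in a similar way for cominuscule Richardson varieties.

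## 4. Cones spanned by roots

The squared distance between distinct positive roots is $2$, $4$ or $6$. It equals $2$ exactly when their difference is a root.

**Lemma 7.** *Let $(\alpha_{ij})$ be a matrix of distinct positive roots, with $p,q\ge2$, that satisfies (S1). Then $\alpha_{ij}=\epsilon_i+a_j$, where the $\epsilon_i$ are the vertices of a regular simplex centred at $0$, and the $a_j$ have equal length and are orthogonal to all $\epsilon_i$. Moreover:*

1. *entries in different rows and different columns have inner product $\le0$;*
2. *entries in a common row or column have inner product $\ge0$;*
3. *no entry is a sum of two entries.*

*Proof.* Let $a_j$ be the average of column $j$. The first assertion follows from (S1), since distinct entries of a column have inner product $1$.

For $i\ne k$ and $j\ne l$ we have
$$|\alpha_{ij}-\alpha_{kl}|^2=2+|\alpha_{ij}-\alpha_{il}|^2.$$
Both squared distances lie between $2$ and $6$, which gives parts 1 and 2. Part 3 holds because $\epsilon_i=\epsilon_k+\epsilon_h$ is impossible: up to scale, the only relation among the $\epsilon_i$ is $\sum\epsilon_i=0$. ∎

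The next proposition is the combinatorial core of the paper. Propagating edge dilations through triangles and parallelograms is a standard technique for Minkowski decompositions; see [PP]. A related product theorem for $0/1$-polytopes is proved in [HPS].

**Proposition 8.** *Let $A$ be a set of positive roots, each extremal in the cone $\Gamma$ that they generate. For $\alpha\in A$, let $L_\alpha$ be an affine line parallel to $\alpha$. Suppose that $L_\alpha$ meets $L_\beta$ whenever $\alpha,\beta$ span a two-dimensional face of $\Gamma$, but that the lines have no common point.*

*Then $A$ can be arranged as a matrix satisfying (S1), with $p,q\ge2$, such that $L_\alpha\cap L_\beta=\varnothing$ whenever $\alpha,\beta$ lie in different rows and different columns.*

*Proof.* Regard $A$ as the vertex set of a polytope $Q$ that is a cross-section of $\Gamma$.

**Step 1: every 2-face of $Q$ is a triangle, or a quadrilateral with $\alpha_1+\alpha_3=\alpha_2+\alpha_4$ in cyclic order.**

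The vertices of a 2-face lie in a root system of rank three, and no three of them are linearly dependent. In $A_1^3$ and $A_2\times A_1$ there can thus be only three vertices.

In $A_3$, view roots as edges of the complete graph on four points. The vertices of the face form a subgraph without triangles. If there are more than three, they form a 4-cycle. Their unique linear relation then has coefficients $\pm1$, and the signs alternate around the quadrilateral.

**Step 2: labelling the edges.**

For an edge $\alpha\beta$ of $Q$, let $o_{\alpha\beta}$ be the point where $L_\alpha$ meets $L_\beta$. Identify the two lines by
$$o_{\alpha\beta}+t\alpha\longmapsto o_{\alpha\beta}+t\beta.$$
Around a 2-face with vertices $\alpha_i$, write $o_{\alpha_i\alpha_{i+1}}-o_{\alpha_{i-1}\alpha_i}=c_i\alpha_i$. Then $\sum c_i\alpha_i=0$. By Step 1, $(c_i)$ is zero for a triangle and has the form $(c,-c,c,-c)$ for a quadrilateral. Going around the face changes $t$ by $-\sum c_i=0$.

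The 2-skeleton of $Q$ is simply connected. So we can choose points $\lambda_\alpha\in L_\alpha$ that correspond under all these identifications. Each edge then has a label $t_{\alpha\beta}$ with
$$\lambda_\alpha=o_{\alpha\beta}+t_{\alpha\beta}\alpha,\qquad \lambda_\beta=o_{\alpha\beta}+t_{\alpha\beta}\beta.$$
The labels agree on the sides of a triangle and on opposite sides of a quadrilateral. They are not all equal to one number $t$, since otherwise $\lambda_\alpha-t\alpha$ would be a common point.

For each label $t$ there is a map $\pi_t:A\to V$ such that, along each edge,
$$\pi_t(\alpha)-\pi_t(\beta)=\begin{cases}\alpha-\beta&\text{if }t_{\alpha\beta}=t,\\0&\text{otherwise.}\end{cases}$$
It exists because these increments sum to zero around each 2-face. Fix a label $t$. Put $\pi=\pi_t$ and $\pi'(\alpha)=\alpha-\pi(\alpha)$, and let
$$S=\pi(A)+\pi'(A)\supseteq A.$$
Neither $\pi$ nor $\pi'$ is constant.

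**Step 3: if $\theta\in\Phi\setminus A$ and $\gamma\in S$, then $(\theta,\gamma)\le1$.**

Choose a linear form $h$ that is positive on $A$, and put $g(\alpha)=(\theta,\alpha)/h(\alpha)$. If $-\theta\in A$, choose $h$ so that $-\theta$ is the unique minimizer of $g$. This is possible because $-\theta$ is extremal, so $h(-\theta)$ can be made arbitrarily small compared with the other values.

Let $\mu\in A$ maximize $g$. Apply the simplex method on the polytope $\Gamma\cap\{h=1\}$. It joins every vertex to $\mu$ by an edge path along which $g$ weakly increases.

Along this path the sign of $(\theta,\cdot)$ weakly increases. Only the first vertex can be $-\theta$, and at every vertex other than $-\theta$ the value of $(\theta,\cdot)$ is $0$ or $\pm1$. Hence $(\theta,\cdot)$ itself weakly increases.

Each edge changes only one of $\pi$ and $\pi'$. So both $(\theta,\pi(\cdot))$ and $(\theta,\pi'(\cdot))$ attain their maximum at $\mu$. Therefore $(\theta,\gamma)\le(\theta,\mu)\le1$.

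**Step 4: $S=A$.**

Take $a\ne a'$ in $\pi(A)$ and $b\ne b'$ in $\pi'(A)$. Suppose that
$$\eta=a+b,\qquad \alpha=a'+b,\qquad \beta=a+b'$$
all lie in $A$. We show that $\gamma=a'+b'=\alpha+\beta-\eta$ does too.

Step 3 with $\theta=-\eta$ gives $(\eta,\alpha)+(\eta,\beta)\ge1$. By symmetry assume $(\eta,\alpha)=1$. Then $\delta=\alpha-\eta$ is a root, and $\pm\delta\notin A$ because $\alpha$ and $\eta$ are extremal.

Step 3 with $\theta=\delta$ gives $(\delta,\beta)\le-1$. Since $\beta\ne-\delta$, the vector $\gamma=\delta+\beta$ is a root. As $(\gamma,\gamma)=2$, Step 3 forces $\gamma\in A$.

Now form the bipartite graph on $\pi(A)\sqcup\pi'(A)$ that joins $a$ to $b$ when $a+b\in A$. It is connected, because the graph of $Q$ is. We have just shown that the ends of every path of length three are adjacent. So it is complete bipartite.

**Step 5: conclusion.**

All sums $a+b$ have the same length, so $(a-a',b-b')=0$ for all $a,a',b,b'$. In particular the sums are distinct, and they arrange $A$ as a matrix. Also
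$$|a-a'|^2+|b-b'|^2\le6.$$
So in one of $\pi(A)$ and $\pi'(A)$, all nonzero differences have squared length $2$. Let that set index the rows. This gives (S1).

Let $\alpha,\beta$ lie in different rows and columns. For each label $s$ put $u_s=\pi_s(\alpha)-\pi_s(\beta)$. Then
$$\alpha-\beta=\sum_su_s,\qquad \lambda_\alpha-\lambda_\beta=\sum_ss\,u_s,$$
and at least two of the $u_s$ are nonzero.

Step 4 and the orthogonality just proved hold for every label. Thus $u_s$ is orthogonal to all edge vectors with other labels, and the $u_s$ are pairwise orthogonal. Moreover $\alpha-u_s$ and $\beta+u_s$ are roots, which gives $u_s\perp\alpha+\beta$.

If $L_\alpha$ met $L_\beta$, we would have
$$\sum_s s\,u_s\in\langle\alpha,\beta\rangle\cap(\alpha+\beta)^\perp=\mathbb R\sum_su_s.$$
This is impossible when two of the $u_s$ are nonzero. ∎

## 5. Proof of Theorem 2

If $\dim N\le1$, neither condition holds. So assume $\dim N\ge2$.

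**A nontrivial line bundle gives a Segre array.** Let $\mathcal L$ be nontrivial on $N^*$. For a two-dimensional face of $\Gamma$ with span $U$, the variety $N_U$ is irreducible, so the two corresponding lines meet by (L2). By Proposition 6, the lines $L_\alpha$, $\alpha\in A$, have no common point. Arrange $A$ as in Proposition 8.

Suppose $E\ne A$, and take $\theta\in E\setminus A$ of minimal height. Lemma 5(1) gives $\theta=\alpha+\beta$ with $\alpha,\beta\in A$, and $L_\alpha$ meets $L_\beta$ by (L2). But $(\alpha,\beta)=-1$, so by Lemma 7(2) these roots lie in different rows and columns. Their lines are then disjoint, a contradiction.

Hence $E=A$. Condition (S2) follows from Lemma 7(1), Lemma 5(2) and (L2).

For the converse, write $f_{ij}=f_{\alpha_{ij}}$.

**Lemma 9.** *Let $(\alpha_{ij})$ be a Segre array. Every entry is extremal in the cone generated by $\Psi$. After rescaling the coordinates, the matrix $(f_{ij})$ has rank exactly one at every point of $N^*$.*

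*Proof.* The first statement follows from Lemmas 7(3) and 5(1).

The vectors $a_j$ of Lemma 7 generate a pointed cone $\Gamma'$, and each is extremal in it. Indeed, suppose $a_j=\sum_{l\ne j}c_la_l$ with $c_l\ge0$. The $a_l$ have equal length, so $c=\sum c_l\ge1$. Then
$$\alpha_{1j}=\sum_{l\ne j} c_l\,(a_l+\epsilon_1/c),$$
and $a_l+\epsilon_1/c$ lies in the convex hull of column $l$. This contradicts the extremality of $\alpha_{1j}$.

Let $a_j,a_l$ span a two-dimensional face of $\Gamma'$. Choose a supporting linear form that vanishes on all $\epsilon_i$. It shows that columns $j$ and $l$ span a face of $\Gamma$, which is the cone over the product of a simplex and a segment. So for $i\ne k$, the roots $\alpha_{ij},\alpha_{il},\alpha_{kj},\alpha_{kl}$ span a three-dimensional face $F$ containing no other root of $E$. By (3), the four corresponding coordinates define a finite map $\operatorname{Spec}R_F\to\mathbb A^4$.

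Suppose this map is onto, and put $U=\langle\alpha_{ij},\alpha_{kl}\rangle$. The connected group $T_U$ fixes the plane $f_{il}=f_{kj}=0$ pointwise. Since the fibres are finite, it also fixes the preimage pointwise. So $\dim N_U\ge2$, contrary to (S2) and Lemma 5(2).

Thus $\dim R_F\le3$. Its weights span a space of dimension three, so $T$ has a dense orbit on $\operatorname{Spec}R_F$. The weight spaces of $R_F$ therefore have dimension at most one. Hence $f_{ij}f_{kl}$ is a nonzero scalar multiple of $f_{il}f_{kj}$.

The edge graph of a cross-section of $\Gamma'$ is connected. So $f_{ij}/f_{1j}$ is independent of $j$ up to a scalar, and rescaling removes the scalars. The rank is then at most one. It is nonzero on $N^*$ because the $f_{ij}$ vanish simultaneously only at $x$. ∎

**A Segre array gives a nontrivial line bundle.** The column space of $(f_{ij})$ is a line bundle on $N^*$. If it were trivial, we could write $f_{ij}=z_iy_j$ with $z_i,y_j\in\mathcal O(N^*)=R$.

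Each $f_{ij}$ is irreducible in $R$, because its weight is primitive and extremal in $\Gamma$. So $z_1$ or $y_1$ would be constant, and $f_{11}$ would divide $f_{21}$ or $f_{12}$. This is impossible for irreducible elements of different weights. ∎

## 6. Proof of Theorem 1

We use equivariant multiplicities, as in Kumar's smoothness criterion [K]. Let a torus act linearly on an affine space, with the weights of the coordinates in an open half-space. Each stable cycle $Z$ has an equivariant class $[Z]$, which is a polynomial in the weights. We need the following standard properties [Br].

- A nonempty subvariety has nonzero class.
- The class of the origin is the product of the weights.
- If $g$ is a rational eigenfunction of weight $\chi$ on $Z$, then $[\operatorname{div}g]=\chi[Z]$.

Consider the line bundle of weight $\rho$. The ratio of its extremal sections at $y$ and at $x$ is a function of weight $x\rho-y\rho$ on $N_{x,y}$. By Chevalley's formula, its divisor is $\sum_c(c\rho,\beta_c)N_{x,c}$. Comparing with (1) gives
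$$\mathbf e_{x,y}=[N_{x,y}]\Big/\prod_{\gamma\in\Psi}\gamma.$$
So $\kappa_{x,w}(D)=[D_N]/[N]$, where $D_N=\sum d_cN_{x,c}$. By the product chart, $D$ is Cartier at a point of $N$ exactly when $D_N$ is.

**Lemma 10.** *If $D$ is Cartier at $x$, then $\kappa_{x,w}(D)\in V$. The converse holds if $D_N$ is Cartier on $N^*$.*

*Proof.* If $D_N$ is Cartier at $x$, the graded Nakayama lemma shows that it is the divisor of an eigenfunction. The weight of that function is $\kappa_{x,w}(D)$.

For the converse we may assume $\dim N\ge2$. Put $\mathcal L=\mathcal O(-D_N)|_{N^*}$ and take $\alpha\in A$. The torus $T'=\ker\alpha$ acts linearly on $H=\{f_\alpha=1\}\subset\mathbb A^\Psi$, with origin $H\cap C_\alpha$. Its weights lie in an open half-space, because $\alpha$ is extremal in the cone generated by $\Psi$.

We have $\{f_\alpha\ne0\}=T\times^{T'}H$. So reducing $[Z]$ modulo $\alpha$ gives the $T'$-equivariant class of $Z\cap H$. In particular $[N]\not\equiv0\pmod\alpha$.

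The divisor $D_N\cap H$ is Cartier at the origin of $H$. It is thus the divisor of a $T'$-eigenfunction on $N\cap H$, whose weight $\lambda$ is that of the fibre of $\mathcal L$ at the origin. Hence $[D_N]\equiv\lambda[N]\pmod\alpha$.

If $\kappa_{x,w}(D)\in V$, it follows that $\kappa_{x,w}(D)\in L_\alpha$ for every $\alpha\in A$. By Proposition 6, $\mathcal L$ is trivial. So $D_N$ is principal. ∎

The non-Cartier locus of $D$ is closed and $B$-stable. Let $X_x$ be one of its components. Then $D_N$ is Cartier on $N^*$ but not at $x$. So $\dim N\ge2$, and $D_N$ gives a nonzero element of $\operatorname{Pic}(N^*)$. By Theorem 2, $[x,w]$ is a Segre interval. By Lemma 10, $\kappa_{x,w}(D)\notin V$.

Conversely, if $\kappa_{x,w}(D)\notin V$, then $D$ is not Cartier at $x$, and hence at no point of $X_x$. This proves part 2. Part 3 is the case $D=\partial X_w$.

The same argument shows that every non-factorial point lies in some $X_x$ with $[x,w]$ a Segre interval. Conversely, for a Segre interval, Theorem 2 gives $\operatorname{Cl}(R)\ne0$. The class group of a positively graded normal domain equals that of its local ring at the vertex. So some $D$ is not Cartier at $x$, and $X_w$ is factorial at no point of $X_x$. This proves part 1. ∎

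## 7. Types A and D

Fix a $p\times q$ Segre array, with coordinates rescaled as in Lemma 9. Put $\delta_i=\alpha_{1j}-\alpha_{ij}$ for $2\le i\le p$. The first result holds in every simply laced type.

**Proposition 11.** *Suppose that a homomorphism $m:\Lambda\to\mathbb Z$ equals $1$ on row 1 and $0$ on the other rows. Then row 1 spans a face $F$ of $\Gamma$. The functions $f_{1j}$ embed $N'=\operatorname{Spec}R_F$ in $\mathbb A^q$ as the cone over a variety $Y$. The functions $f_{ij}$ identify $N$ with the cone over $\mathbb P^{p-1}\times Y$.*

*Proof.* Put $m_1=m$, and $m_i=m-(\delta_i,\cdot)$ for $i\ge2$. Then $m_i$ equals $1$ on row $i$ and $0$ on the other rows. These forms grade $R$ by $\mathbb N^p$, and $F$ is the face where $m_2=\dots=m_p=0$.

Let $\theta$ be a root in $F$. Then $m(\theta)=(\delta_2,\theta)>0$, and $\theta\ne\delta_2$ because $m_2(\delta_2)=-1$. So $m(\theta)=1$, and $\theta$ is a convex combination of the entries of row 1. All roots have the same length, so $\theta$ is one of those entries. Hence $R_F=\mathbb C[f_{11},\dots,f_{1q}]$, graded by $m$.

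Put $z_i=f_{ij}/f_{1j}$ and $S=\mathbb C[f_{ij}]$. For $\mathbf n\in\mathbb N^p$ we have
$$S_{\mathbf n}=z^{\mathbf n}(R_F)_{|\mathbf n|}.$$
So $S$ is the coordinate ring of the cone over $\mathbb P^{p-1}\times Y$.

By (3), each $f\in R_{\mathbf n}$ satisfies an equation $f^d+s_1f^{d-1}+\dots+s_d=0$ with $s_k\in S_{k\mathbf n}$. Therefore $f/z^{\mathbf n}$ is integral over $R_F$, and lies in $R$ by normality. Its multidegree is $(|\mathbf n|,0,\dots,0)$, so it lies in $R_F$. Thus $R=S$. ∎

Type A occurs as a standard Levi subsystem of type D, with the same slices. So let $\Phi=\{\pm e_a\pm e_b\}$. We freely relabel the $e_a$ by signed permutations.

**Lemma 12.** *The homomorphism $m$ exists. After relabelling, $\delta_i=e_1-e_i$, and each $e_k$ with $k>p$ occurs in at most two entries of row 1. The pairs of entries sharing such an $e_k$ are either all of the form*
$$\text{(I)}\quad\{e_1+e_k,\ e_1-e_k\},$$
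*or $p=2$ and they are all of the form*
$$\text{(II)}\quad\{e_1+e_k,\ -e_2+e_k\}.$$
*Each unpaired entry lies outside the span of the rest of row 1.*

*Proof.* Each $\delta_i$ has inner product $1$ with the other $\delta$'s and with every entry of row 1. Normalize $\delta_2=e_1-e_2$. The roots having inner product $1$ with it are $e_1\pm e_k$ and $-e_2\pm e_k$, for $k\ge3$.

*Suppose $p=2$.* By Lemma 7(2), at most two entries of row 1 involve a given $e_k$. Up to the sign of $e_k$, such a pair has form (I), or $\{-e_2\pm e_k\}$, or (II). Put $\sigma=e_1+e_2$.

- In the first case row 2 contains $e_2-e_k$, so $\sigma=(e_1+e_k)+(e_2-e_k)\in\Psi$.
- In the second case, similarly, $-\sigma\in\Psi$.
- In the third case $\sigma$ is the difference of two entries, so $\pm\sigma\notin\Psi$ by the extremality in Lemma 9.

Thus only one kind of pair occurs. Exchanging $e_1$ and $-e_2$ turns the second kind into the first.

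*Suppose $p\ge3$.* Normalize $\delta_3=e_1-e_3$. The roots having inner product $1$ with both $\delta_2$ and $\delta_3$ are $e_1\pm e_k$ for $k\ge4$, and $\tau=-e_2-e_3$. The root $\tau$ is orthogonal to the others.

So if $p\ge4$, we may take $\delta_i=e_1-e_i$, and row 1 consists of roots $e_1\pm e_k$ with $k>p$. If $p=3$, then $\tau$ may also occur, but only when there is no pair. Indeed, a pair gives $-\tau=(e_2+e_k)+(e_3-e_k)\in\Psi$.

The assertion about unpaired entries is now clear.

To construct $m$, we need it to equal $1$ on row 1 and on each $\delta_i$. If there is a pair of kind (II), or if $p=3$ and $\tau$ occurs, put $m(e_1)=\frac12$ and $m(e_i)=-\frac12$ for $2\le i\le p$. Otherwise put $m(e_1)=1$ and $m(e_i)=0$ for $2\le i\le p$. In each case we can choose the remaining $m(e_k)$, all congruent to $m(e_1)$ modulo $\mathbb Z$, so that $m=1$ on row 1. Such a form is integral on $\Lambda$. ∎

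**Proof of Theorem 3(1).** By Proposition 11 and Lemma 12, it remains to identify $N'$.

For each unpaired entry, some one-parameter subgroup scales its coordinate and fixes the other coordinates of $N'$. Also, $N'$ is irreducible and contains every coordinate axis. Hence $N'$ is the product of an affine space and $M=N_U$, where $U$ is the span of the paired entries. Let there be $n$ pairs. If $n\le1$, then $M$ is an affine space. Assume $n\ge2$.

The system $\Phi\cap U$ has type $D_{n+1}$ in case (I) and type $A_{n+1}$ in case (II). Each of its roots is a paired entry, the negative of one, or a difference of two. By Lemma 9, $\Psi\cap U$ consists exactly of the $2n$ paired entries.

In the flag variety of $G_U$, the point $x$ is therefore the longest element $w_J$ of a maximal parabolic subgroup, of type $D_n$ or $A_1\times A_{n-1}$. Being irreducible, $M\subseteq\mathbb A^{2n}$ is the slice at $w_J$ of a single Schubert variety of $G_U$.

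We describe all slices at $w_J$ that contain $M$, by induction on their codimension in $\mathbb A^{2n}$. Each meets the open set where all coordinates are nonzero. A slice of codimension one is the zero set of a Plücker coordinate of weight $w_J\varpi-w_0\varpi$, where $\varpi$ is a fundamental weight of $G_U$ and $w_0$ is its longest element. A slice of higher codimension is a component of the intersection of two larger slices, because Bruhat intervals of length two have two middle elements.

*Case (I).* Let $u_k,v_k$ be the coordinates of weights $e_1\pm e_k$. Use standard coordinates for $D_{n+1}$, of which the first is $e_1$. Both $w_J$ and $w_0$ act by sign changes, and they differ exactly at the first and last coordinates. So $w_J\varpi-w_0\varpi$ has the form $e_1\pm e_k$ for the two spin weights, and equals $2e_1$ otherwise. Every codimension-one slice containing $M$ is therefore defined by a linear combination of the products $u_kv_k$.

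The map $\phi=(u_kv_k)_k:\mathbb A^{2n}\to\mathbb A^n$ is flat. Let $Z$ be a linear subspace contained in no coordinate hyperplane. The generic fibre of $\phi$ over $Z$ is a torus, so the scheme $\phi^{-1}(Z)$ is integral. By induction, every slice containing $M$ has the form $\phi^{-1}(Z)$ for such a $Z$. In particular $M$ is a complete intersection of quadrics.

*Case (II).* Here $\mathbb A^{2n}$ is the space of $2\times n$ matrices. The relevant Plücker coordinates are two corner entries and the $2\times2$ minors of consecutive columns.

For a set partition of the columns, consider the irreducible variety on which each block has rank at most one. Where all entries are nonzero, the intersection of two such varieties agrees with the variety for the join of the two partitions. By induction, $M$ is of this form. So it is a product of varieties $\Sigma_{2,n_i}$. If all $n_i\le2$, it is a complete intersection of quadrics. ∎

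**Proof of Theorem 3(2).** By §6, every component of the non-Gorenstein locus is some $X_x$ with $[x,w]$ a Segre interval. So it suffices to show, for a Segre interval, that $N$ is Gorenstein at $x$ exactly when all its Segre arrays satisfy (2).

Put $d=\ell(w)-\ell(x)=p-1+\dim N'$, and let $H$ be the hyperplane class of $Y$. Then
$$\operatorname{Cl}(N)=(\mathbb Z\oplus\operatorname{Cl}Y)/\mathbb Z(1,H),$$
and the canonical class is $(-p,K_Y)$. So $N$ is Gorenstein at $x$ exactly when $K_Y\sim-pH$.

Suppose $Y$ is a complete intersection of $c$ quadrics. Then $c=q-(d-p+1)$ and $K_Y\sim(2c-q)H$. The condition becomes $p=q-2c$, which is (2).

In the other case, $N'$ has a factor $\Sigma_{2,n}$ with $n\ge3$, whose canonical class is nonzero. So $K_Y$ is not a multiple of $H$, and $N$ is not Gorenstein. We must find an array that violates (2). In the notation of part 1,
$$2d+2-3p-q=s+2r-2.$$
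Thus the given array violates (2) unless $s=0$ and $r=1$.

In that remaining case, $N$ is the cone over $\mathbb P^1\times\mathbb P^1\times\mathbb P^{n-1}$, so $d=n+2$. The set $E$ consists of the roots $e_k\pm e_1$ and $e_k\pm e_2$ for $n$ values of $k$. Using $k$ as the row index gives an $n\times4$ matrix satisfying (S1).

For two entries in different rows and columns, the corresponding fixed locus $N_U$ of this Segre cone is the union of two axes. So (S2) holds by Lemma 5(2). This array violates (2), since $3n+4\ne2n+6$ for $n\ge3$. ∎

**Proof of Theorem 3(3).** The interval $[x,w]$ is a Segre interval and $N^*$ is Gorenstein. Hence $N'\setminus\{0\}$ is Gorenstein. In the second case of part 1, this forces $N'=\Sigma_{2,n}$. Then $N$ is the cone over the product of $\mathbb P^{n-1}$ and a quadric surface. ∎

**Proof of Corollary 4.** In type A we have $\delta_2=e_1-e_2$, and row 1 consists of roots $e_1-e_k$ and $e_k-e_2$. By Lemma 7(2), each $k$ occurs at most once. So row 1 is linearly independent, $Y=\mathbb P^{q-1}$, and $N=\Sigma_{p,q}$.

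In type $D_4$, either there is at most one pair, or row 1 consists of exactly two pairs. By the proof of Theorem 3(1), $Y$ is a projective space or a smooth quadric surface.

In both types, $N^*$ is therefore smooth for every Segre interval, while $N$ is singular at $x$. So $X_x$ is a component of the singular locus of $X_w$. Now apply Theorem 1(2). ∎
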